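# The arithmetic of intuitionistic ramified type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmgren interpreted his intuitionistic ramified type theory IRTT, with dependent choice, in Martin-Löf type theory with infinitely many universes. We prove the converse for every first-order arithmetical sentence: if its translation is provable in type theory, then the sentence is provable in IRTT without choice. The common first-order part is Heyting arithmetic with transfinite induction below $\Gamma_0$. We also show that IRTT with dependent choice remains predicatively reducible when excluded middle is added for all formulas of level 0. Its first-order part is then exactly that of $\mathrm{ATR}_0$. This fails after adding a single instance of excluded middle at level 1.

## 1. Introduction

### The theories

The types of IRTT [16] are built from $\mathbf 1$ and $\mathbf N$ by products and power types $P_k(\tau)$. Their *levels* are
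$$|\mathbf 1|=|\mathbf N|=0,\qquad |\tau\times\tau'|=\max(|\tau|,|\tau'|),\qquad |P_k(\tau)|=\max(k+1,|\tau|).$$
The *equality level* $\|\tau\|$ is defined in the same way, except that $\|P_k(\tau)\|=\max(k,|\tau|)$. A formula of level $k$ has quantifiers and equations only at types of level at most $k$. Its membership atoms involve only power types $P_j$ with $j\le k$. Parameters are unrestricted.

The logic is intuitionistic. Besides the axioms for equality, $\mathbf 1$ and products, IRTT has arithmetic with full induction, extensionality, and comprehension terms $\{x:\tau\mid A\}:P_k(\tau)$ for $A$ of level $k$. Its last axiom is functional reducibility:

> **FR.** Every total functional relation, of any level, from a set in $P_m(\tau)$ to a set in $P_n(\tau')$ is coextensive with a relation of level $\max(m,n,\|\tau'\|)$.

RDC is Palmgren's scheme of relativized dependent choice. At type $\tau$ it yields a sequence whose graph is in $P_{|\tau|}(\mathbf N\times\tau)$. We write $\mathrm{EM}_0$ for the scheme $A\lor\neg A$, where $A$ has level 0 and arbitrary parameters.

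ML is the type theory used in [16]. It has $\Pi,\Sigma,+$, intensional identity types, $N_0,N_1,N$, and cumulative universes $U_0:U_1:\cdots$. It has no W-types. The $\eta$-rules for $\Pi$ and $\Sigma$ may be included. For $K\ge1$, $\mathrm{ML}_K$ is the fragment with the universes $U_j$, $j<K$. Palmgren's translation is written $A^*$. On first-order formulas it is the usual propositions-as-types translation.

Let $L$ be the language of first-order arithmetic with an extra unary predicate $X$. We read $X$ as a variable of type $P_0(\mathbf N)$ in IRTT, and of type $N\to U_0$ in ML. Primitive recursive symbols are used as a definitional extension.

Fix the standard notation system for $\Gamma_0$, with Veblen functions $\varphi_\beta$, where $\varphi_0\xi=\omega^\xi$. Put
$$\mathrm{TI}(\alpha,A):\qquad \forall\xi\,\bigl(\forall\eta<\xi\,A(\eta)\to A(\xi)\bigr)\to\forall\xi<\alpha\,A(\xi).$$
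Let $\mathsf H$ be Heyting arithmetic in $L$, together with $\mathrm{TI}(\alpha,A)$ for each $\alpha<\Gamma_0$ and each $L$-formula $A$. Let $\mathsf H^c$ be its classical version.

### Previous results

Palmgren proved that $A\mapsto A^*$ interprets IRTT + RDC in ML [16, Theorem 3.4]. Since ML has ordinal $\Gamma_0$ by Feferman [7], this bounds the strength of IRTT from above. Palmgren also proved that unrestricted excluded middle gives Russell's full, impredicative reducibility axiom [16, Theorem 5.1]. I know of no earlier matching lower bound for IRTT, conservation theorem over it, or analysis of partial excluded middle in it.

For type theory, ordinal analysis identifies the $\Pi^0_2$ theorems. It does not by itself identify all the intuitionistic first-order theorems. Without universes, type theory is conservative over Heyting arithmetic, by the method of Goodman and Beeson [9, 4]. Van den Berg and Otten [5] proved first-order conservativity over higher-order Heyting arithmetic for one level of impredicative universes. They ask what happens with more universes, and whether a predicative higher-order logic gives an exact characterization for predicative universes.

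Non-constructive number quantification has been analysed in other settings: by Marzetta and Strahm for explicit mathematics with universes [12], and by Rathjen for CZF + RDC [18].

### New results

**Theorem A.** *For every $L$-sentence $\theta$, the following are equivalent.*

1. $\mathsf H\vdash\theta$.
2. $\mathrm{IRTT}\vdash\theta$.
3. $\mathrm{IRTT}+\mathrm{RDC}\vdash\theta$.
4. *The type $\theta^*$ is inhabited in ML in the context $X:N\to U_0$.*

Palmgren's theorem gives (3)⇒(4). We prove (1)⇒(2) and (4)⇒(1). This also answers the first-order form of the question in [5] for the intensional predicative hierarchy ML, with IRTT as the predicative higher-order logic.

**Theorem B.** *For every $L$-sentence $\theta$, the following are equivalent.*

1. $\mathsf H^c\vdash\theta$.
2. $\mathrm{IRTT}+\mathrm{EM}_0\vdash\theta$.
3. $\mathrm{IRTT}+\mathrm{RDC}+\mathrm{EM}_0\vdash\theta$.
4. $\mathrm{ATR}_0\vdash\forall X\,\theta$.

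**Corollary C.**

- **(a)** *Every theory between IRTT and $\mathrm{IRTT}+\mathrm{RDC}+\mathrm{EM}_0$ has proof-theoretic ordinal exactly $\Gamma_0$. It proves the same $\Pi^0_2$ sentences of arithmetic as $\mathrm{ATR}_0$.*
- **(b)** *IRTT proves $\mathrm{Con}(\mathrm{ML}_K)$ for each $K$. So no fixed finite number of universes suffices, even for the $\Pi^0_1$ theorems of IRTT.*
- **(c)** *There is one formula of level 1 whose decidability, added to $\mathrm{IRTT}+\mathrm{EM}_0$, yields the negative translation of $\Pi^1_1\text{-}\mathrm{CA}_0$.*
- **(d)** *The implication (4)⇒(3) of Theorem A fails for some sentence with set quantifiers.*

### Results used

Besides Palmgren's interpretation, the two theorems use the following facts.

**(F1)** $\mathrm{ATR}_0$ proves $\exists Z\,\forall n\,(n\in Z\leftrightarrow\Phi(n,Z))$ whenever $\Phi$ is arithmetical and positive in $Z$. Set parameters are allowed (Avigad [2]). Simultaneous fixed points follow by coding. These fixed points need not be least.

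**(F2)** If $\mathrm{ATR}_0\vdash\forall X\,\theta$ for an $L$-sentence $\theta$, then $\mathsf H^c\vdash\theta$. This is the standard conservation form of the ordinal analysis $|\mathrm{ATR}_0|=\Gamma_0$. See [8], or [2] with [7], and see [17] for this form of an ordinal analysis.

We code finite sequences by numbers and write $s*t$ for concatenation, $s\subseteq t$ for "initial segment", and $\bar f m$ for $\langle f(0),\dots,f(m-1)\rangle$. The numeral for $n$ is $\bar n$.

## 2. IRTT proves transfinite induction below $\Gamma_0$

The main point is that FR gives transfinite recursion without raising the level.

**Lemma 1.** *For every formula $\chi(x)$, of any level, and every $k$, IRTT proves*
$$\forall x{:}\tau\ \exists u{:}P_k(\mathbf 1)\,(\star\in u\leftrightarrow\chi(x))\ \to\ \exists Z{:}P_k(\tau)\ \forall x\,(x\in Z\leftrightarrow\chi(x)).$$

*Proof.* The relation $\{(x,u)\mid \star\in u\leftrightarrow\chi(x)\}$ between $\tau$ and $P_k(\mathbf 1)$ is a set at some level. It is total by hypothesis and functional by extensionality. The full subsets of both types have level 0, and $\|P_k(\mathbf 1)\|=k$. So FR gives a coextensive relation $G$ of level $k$. Let $\top_k:P_k(\mathbf 1)$ be the full subset, and put $Z=\{x\mid(x,\top_k)\in G\}$. ∎

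Call a notation $\delta$ *provable* if IRTT proves $\mathrm{TI}(\delta,A)$ for every IRTT formula $A$. For $Z:P_k(\mathbf N\times\mathbf N)$, put $Z{\restriction}\beta=\{(\gamma,n)\in Z\mid\gamma<\beta\}$.

**Lemma 2.** *Let $\delta$ be provable and let $\psi(\beta,n,Z)$ have level $k$. Then IRTT proves that there is $Z:P_k(\mathbf N\times\mathbf N)$ with*
$$(\beta,n)\in Z\ \leftrightarrow\ \beta<\delta\land\psi(\beta,n,Z{\restriction}\beta).$$

*Proof.* Call $Z$ an *$\alpha$-solution* if it satisfies this equivalence with $\alpha$ in place of $\delta$. The restriction of an $\alpha$-solution to $\beta<\alpha$ is a $\beta$-solution. We show by transfinite induction on $\alpha\le\delta$ that there is exactly one $\alpha$-solution.

Suppose there is a unique $\beta$-solution $Z^\beta$ for each $\beta<\alpha$. Then any $\alpha$-solution must be the extension of
$$\chi(\beta,n):\qquad \beta<\alpha\land\exists W\,(W\text{ is a }\beta\text{-solution}\land\psi(\beta,n,W)).$$
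This proves uniqueness.

The relation $\beta<\alpha$ is decidable. So each $\chi(\beta,n)$ is equivalent either to $\bot$ or to the level-$k$ proposition $\psi(\beta,n,Z^\beta)$. By Lemma 1, $\chi$ defines a set $Z$ in $P_k(\mathbf N\times\mathbf N)$. Since $Z^\beta{\restriction}\gamma=Z^\gamma$ for $\gamma<\beta<\alpha$, we have $Z{\restriction}\beta=Z^\beta$. Hence $Z$ is an $\alpha$-solution. ∎

The next proof is a version of the Feferman–Schütte argument [19], organized in the manner of Hancock's lenses [10]. We use two standard properties of the notations, both provable in HA.

- **(O1)** If $\zeta<\eta+\omega^\xi$, then $\zeta\le\eta$, or $\zeta\le\eta+\omega^{\xi'}\cdot n$ for some $\xi'<\xi$ and $n<\omega$.
- **(O2)** If $\beta>0$ and $\zeta<\varphi_\beta\xi$, then $\zeta\le\varphi_\gamma^{\,n}(\eta)$ for some $\gamma<\beta$, $n<\omega$ and $\eta$. Here $\eta=0$, or $\eta=\varphi_\beta(\xi')+1$ with $\xi'<\xi$.

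**Proposition 3.** *Every $\alpha<\Gamma_0$ is provable. Hence $\mathsf H\subseteq\mathrm{IRTT}$ and $\mathsf H^c\subseteq\mathrm{IRTT}+\mathrm{EM}_0$.*

*Proof.* Call a set of notations *inductive* if it is downward closed and contains $\xi$ whenever it contains all $\eta<\xi$. Inductive sets contain 0 and are closed under successor. Intersections of inductive sets are inductive.

A provable notation belongs to every inductive set. Conversely, if $A$ is progressive and has level $k$, then $\{\xi\mid\forall\eta<\xi\,A(\eta)\}$ is an inductive set in $P_k(\mathbf N)$. So $\alpha$ is provable if, for each $k$, IRTT proves that every inductive $Y:P_k(\mathbf N)$ contains $\alpha$.

For inductive $Y$, Gentzen's jump
$$J(Y)=\{\xi\mid\forall\eta\in Y\ (\eta+\omega^\xi\in Y)\}$$
has the same level as $Y$. It is inductive by (O1) and induction on $n$. Also $\xi\in J(Y)$ implies $\omega^\xi\in Y$. Consequently, if $\alpha$ is provable, so is $\omega^{\alpha+1}$.

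Let $\alpha>0$ be provable and let $Y:P_k(\mathbf N)$ be inductive. We show that $\varphi_\alpha0\in Y$.

For a finite sequence $s$ of notations $\le\alpha$, let $\rho(s)<\omega^{\alpha+1}$ be the natural sum of the $\omega^{s_i}$. Write $\beta^{<\omega}$ for the finite sequences of notations below $\beta$. Then $\rho(s*t)<\rho(s*\langle\beta\rangle)$ for $t\in\beta^{<\omega}$. Lemma 2 therefore gives a family of sets of level $k$, defined by recursion on $\rho$, with
$$Y_{\langle\rangle}=Y,\qquad Y_{s*\langle0\rangle}=J(Y_s),$$
$$Y_{s*\langle\beta\rangle}=\{\xi\mid\forall t\in\beta^{<\omega}\ (\varphi_\beta\xi\in Y_{s*t})\}\qquad(\beta>0).$$
Whenever $Y_s$ is inductive, these definitions give
$$\xi\in Y_{s*\langle\gamma\rangle}\ \to\ \varphi_\gamma\xi\in Y_s.\tag{1}$$

We show by induction on $\rho$ that all these sets are inductive. Only $Y_{s*\langle\beta\rangle}$ with $\beta>0$ needs an argument. By the induction hypothesis, $Z=\bigcap_{t\in\beta^{<\omega}}Y_{s*t}$ is inductive. By (1), $Z$ is closed under every $\varphi_\gamma$ with $\gamma<\beta$.

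Suppose $\varphi_\beta\xi'\in Z$ for all $\xi'<\xi$. By (O2), every $\zeta<\varphi_\beta\xi$ is in $Z$, so $\varphi_\beta\xi\in Z$. Thus $Y_{s*\langle\beta\rangle}=\{\xi\mid\varphi_\beta\xi\in Z\}$ is progressive. It is downward closed because $\varphi_\beta$ is monotone.

In particular $0\in Y_{\langle\alpha\rangle}$, so $\varphi_\alpha0\in Y$ by (1). The provable notations therefore contain 1 and are closed under $\alpha\mapsto\varphi_\alpha0$. They are downward closed, so they exhaust $\Gamma_0$. Finally, every $L$-formula has level 0, so $\mathrm{EM}_0$ gives classical logic for $L$. ∎

## 3. From classical well-foundedness to intuitionistic induction

The next lemma uses a forcing version of Friedman's translation, of the kind found in [6, 3].

**Lemma 4.** *Let $B$ be a primitive recursive predicate of finite sequences that is preserved under extension, provably in HA. Suppose $\mathrm{ATR}_0\vdash\forall f\,\exists m\,B(\bar fm)$. Then, for every $L$-formula $Q$, $\mathsf H$ proves*
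$$\forall s\,(B(s)\to Q(s))\ \land\ \forall s\,(\forall n\,Q(s*\langle n\rangle)\to Q(s))\ \to\ Q(\langle\rangle).$$

*Proof.* By (F2), $\mathsf H^c$ refutes the conjunction of the following statements, which say that $X$ is an infinite path avoiding $B$.

- (i) $\forall m\,\neg\forall s\,\neg(\mathrm{lh}(s)=m\land X(s))$.
- (ii) There are no incomparable $s,s'$ with $X(s)$ and $X(s')$.
- (iii) There is no $s$ with $X(s)$ and $B(s)$.

Write the refutation using only $\bot,\land,\to,\forall$, with primitive recursive predicates expressed by equations.

Work in $\mathsf H$ and assume the two hypotheses on $Q$. Put $R(u):\equiv\forall v\supseteq u\ Q(v)$. Then $R$ is preserved under extension, $B(u)$ implies $R(u)$, and $\forall n\,R(u*\langle n\rangle)$ implies $R(u)$. Define a translation $u\models A$ by
$$\begin{aligned}
u\models\bot\ &:\equiv\ R(u),\\
u\models a=b\ &:\equiv\ a=b\lor R(u),\\
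u\models X(s)\ &:\equiv\ \forall v\supseteq u\,\bigl(\forall w\supseteq v\,(s\subseteq w\to R(w))\to R(v)\bigr),\\
u\models A\to A'\ &:\equiv\ \forall v\supseteq u\,(v\models A\ \to\ v\models A'),
\end{aligned}$$
and pointwise for $\land$ and $\forall$.

This is Kripke forcing for minimal logic, and $R(u)$ implies that $u$ forces every formula. Each equation behaves like truth or like $\bot$, and $X(s)$ is interpreted as a double negation. So $\neg\neg A\to A$ is forced for atoms, and hence for all formulas of this fragment. Classical logic is therefore sound for the translation.

The equality axioms and the quantifier-free arithmetical axioms are forced, by cases on the equations involved. Induction and transfinite induction for $A$ are forced by the corresponding axioms of $\mathsf H$ for the formula $u\models A$. For the latter, note that $u\models\forall\eta<\xi\,A(\eta)$ is equivalent to $\forall\eta<\xi\,(u\models A(\eta))$.

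It remains to force (i)–(iii). Note that $s\subseteq w$ implies $w\models X(s)$.

(i) Suppose $v\models\forall s\,\neg(\mathrm{lh}(s)=m\land X(s))$. Then $R(w)$ holds for every $w\supseteq v$ of length at least $m$. Downward induction on length gives $R(v)$.

(ii) Suppose $v$ forces $X(s)$ and $X(s')$, with $s,s'$ incomparable. Let $w\supseteq v$ extend $s$. No extension of $w$ extends $s'$, so $w\models X(s')$ gives $R(w)$. Now $v\models X(s)$ gives $R(v)$.

(iii) Suppose $v\models X(s)$ and $B(s)$. Every $w\supseteq s$ satisfies $R$, so $R(v)$.

Thus $\langle\rangle\models\bot$, which gives $Q(\langle\rangle)$. ∎

## 4. Models of type theory in $\mathrm{ATR}_0$

We use partial equivalence relations on programs, as in [1, 4], and build universes from fixed points, following Aczel and Feferman [7]. We optionally allow an exception $\mathsf d$ that inhabits every type. It plays the role of Friedman's translation; compare [15, 14].

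### Programs

*Programs* are closed raw terms of ML, including type expressions, with no type annotations on $\lambda$ or on eliminators. We add a type former $\mathrm{At}(a)$, possibly the constant $\mathsf d$, and possibly further operators. The *values* are
$$0,\quad S(a),\quad\star,\quad\lambda x.b,\quad(a,b),\quad\mathrm{inl}(a),\quad\mathrm{inr}(a),\quad\mathrm r(a),$$
the programs headed by a type former, and $\mathsf d$ if present. Here $\mathrm r(a)$ is reflexivity. The further operators do not form values.

Write $E(c)$ for an elimination term with principal argument $c$. If $v$ is a value of the matching form, $E(v)$ has its usual contractum. Application reads $\mathsf d$ as $\lambda x.\mathsf d$, and $\Sigma$-elimination reads $\mathsf d$ as $(\mathsf d,\mathsf d)$. For every other eliminator, the contractum of $E(\mathsf d)$ is $\mathsf d$.

An *evaluation* is a single-valued relation $\Downarrow$ from programs to values that is closed under the following rules.

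- **(E1)** $v\Downarrow v$ for each value $v$.
- **(E2)** If $c\Downarrow v$, $E(v)$ has contractum $u$, and $u\Downarrow w$, then $E(c)\Downarrow w$.

Write $t\approx t'$ if $t$ and $t'$ have a common value. Put $t\Downarrow^0w$ if $t\Downarrow w$. Put $t\Downarrow^{n+1}w$ if $t\Downarrow S(a)$ and $a\Downarrow^nw$ for some $a$. Thus $t\Downarrow^n0$ says that $t$ computes the number $n$.

A *per* is a symmetric and transitive relation on programs under which two programs are related exactly when they have related values. If $\mathsf d$ is present, we also require that $\mathsf d$ be related to itself.

### Models

Fix an evaluation and a set $Y\subseteq\mathbb N$. A *$K$-model* consists of sets of programs $\mathcal T_0\subseteq\dots\subseteq\mathcal T_K$ and pers $\sim_A$ for $A\in\mathcal T_K$. Write $a\in A$ for $a\sim_Aa$. We require that $A\in\mathcal T_k$ exactly when $A$ has a value listed below that meets the formation condition. We also require that $\sim_A$ relate exactly the listed values, together with $\mathsf d\sim\mathsf d$ if $\mathsf d$ is present.

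| Value of $A$ | Formation condition | Related values |
|---|---|---|
| $N_0$ or $\mathsf d$ | none | none |
| $N_1$ | none | $\star\sim\star$ |
| $N$ | none | $v\sim v'$ if $v\Downarrow^nw$ and $v'\Downarrow^nw$ for some $n$ and $w\in\{0,\mathsf d\}$ |
| $\mathrm{At}(a)$ | none | $\star\sim\star$ if $a\Downarrow^n0$ for some $n\in Y$ |
| $B+C$ | $B,C\in\mathcal T_k$ | $\mathrm{inl}(b)\sim\mathrm{inl}(b')$ if $b\sim_Bb'$; likewise for $\mathrm{inr}$ and $C$ |
| $\mathrm{Id}(B,b,c)$ | $B\in\mathcal T_k$ | $\mathrm r(u)\sim\mathrm r(u')$ if $b\sim_Bu\sim_Bu'\sim_Bc$ |
| $\Sigma x{:}B.C$ | (†) | $(b,c)\sim(b',c')$ if $b\sim_Bb'$ and $c\sim_{C[b]}c'$ |
| $\Pi x{:}B.C$ | (†) | $\lambda x.c\sim\lambda x.c'$ if $c[b]\sim_{C[b]}c'[b']$ whenever $b\sim_Bb'$ |
| $U_j$ | $j<k$ | $V\sim V'$ if $V,V'\in\mathcal T_j$ have the same per |

Condition (†) says that $B\in\mathcal T_k$ and that, whenever $b\sim_Bb'$, the programs $C[b]$ and $C[b']$ belong to $\mathcal T_k$ and have the same per. In the $\Sigma$ and $\Pi$ rows, $\mathsf d$ is again read as $(\mathsf d,\mathsf d)$ and $\lambda x.\mathsf d$ respectively. Under its formation condition, each row defines a per from the pers of the components.

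**Lemma 5.** *For each $K$, $\mathrm{ATR}_0$ proves that there is a $K$-model for every evaluation and every $Y$.*

*Proof.* We construct the levels successively, starting from $\mathcal T_{-1}=\emptyset$. At stage $k$, consider the following condition on $(A,t,t')$. If $A\in\mathcal T_{k-1}$, it says that $t,t'$ are related by the existing per. Otherwise it says that $t,t'$ have values related as in the row for the value of $A$, and it is false if there is no such row. The rows for $U_j$ with $j<k$ use only existing data.

Put this condition and its negation in negation normal form. For the components $B$, replace positive occurrences of $u\sim_Bu'$ by $T(B,u,u')$ and negated occurrences by $F(B,u,u')$. This gives formulas $\Phi$ and $\Psi$ that are positive in $T$ and $F$. By (F1), choose $T,F$ with $T\leftrightarrow\Phi$ and $F\leftrightarrow\Psi$.

Call $A$ *regular* if $T(A,\cdot,\cdot)$ is a per and $F(A,\cdot,\cdot)$ is its complement. Members of $\mathcal T_{k-1}$ are regular and keep their existing pers.

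Let $\mathrm{Form}(A,\mathcal T)$ be the formation condition at level $k$, with $\mathcal T$ for $\mathcal T_k$ and $T(B,\cdot,\cdot)$ for $\sim_B$. It is positive in $\mathcal T$. By (F1), now with $T,F$ as parameters, choose $\mathcal T_k$ with
$$A\in\mathcal T_k\ \leftrightarrow\ A\in\mathcal T_{k-1}\lor(A\text{ is regular}\land\mathrm{Form}(A,\mathcal T_k)).$$
All its members are regular. Let $\sim_A$ be $T(A,\cdot,\cdot)$.

Members of $\mathcal T_{k-1}$ still satisfy their formation conditions and their rows, since their components keep their pers. So every member of $\mathcal T_k$ satisfies $\mathrm{Form}$.

Conversely, suppose $A\notin\mathcal T_{k-1}$ and $\mathrm{Form}(A,\mathcal T_k)$. The components of $A$ are regular; in the $\Pi$ and $\Sigma$ rows, only the $C[b]$ with $b\in B$ matter. So at $A$, the formulas $\Phi$ and $\Psi$ express the row and its negation. Hence $A$ is regular, belongs to $\mathcal T_k$, and has the required per. ∎

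For a context $x_1:A_1,\dots,x_l:A_l$, put $\sigma\sim\sigma'$ for closing substitutions if $A_i\sigma\in\mathcal T_K$ and $x_i\sigma\sim_{A_i\sigma}x_i\sigma'$ for all $i$. Define validity in this context as follows.

- $A=B$ is valid if $A\sigma$ and $B\sigma'$ belong to $\mathcal T_K$ and have the same per whenever $\sigma\sim\sigma'$.
- $a=b:A$ is valid if $A=A$ is valid and $a\sigma\sim_{A\sigma}b\sigma'$ whenever $\sigma\sim\sigma'$.

The judgments "$A$ type" and $a:A$ are the diagonal cases. Validity also requires each $A_i$ to be a valid type in the preceding context. This makes $\sim$ on substitutions symmetric and transitive.

**Lemma 6.** *For each $K$, $\mathrm{ATR}_0$ proves that every judgment derivable in $\mathrm{ML}_K$ is valid in every $K$-model.*

*Proof.* Validity is arithmetical in the model, so we may use induction on derivations.

*Structural rules.* These follow from symmetry and transitivity, since substitution in programs is literal substitution.

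*Formation and introduction.* These rules and their congruence forms are the rows of the table. For closure of $U_j$ under the type formers, use the table at level $j$. Cumulativity follows from $\mathcal T_j\subseteq\mathcal T_{j+1}$ and $U_j\in\mathcal T_{j+1}$.

*Elimination.* Let the principal arguments $c\sim c'$ have values $v\sim v'$. Since $c\sim v$, the target family has the same per at $c$ as at $v$.

If the principal type is $N_0$, $N_1$, $N$, a sum or an identity type, and $v=\mathsf d$, then $v'=\mathsf d$. Both elimination terms then evaluate to $\mathsf d$, which lies in every per.

Otherwise $v$ and $v'$ have the same constructor, after the stated readings of $\mathsf d$. For application, the $\Pi$ row says that the contracta are related. For the other eliminators, the components of $v,v'$ are related, so the minor premise says that the contracta are related. By (E2), so are the elimination terms.

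For $N$, this argument is an induction on the $n$ with $c\Downarrow^nw$, and the induction hypothesis relates the recursive calls. For $\mathrm{Id}(B,a,b)$ we have $v=\mathrm r(u)$ with $a\sim_Bu\sim_Bb$. So the target family has the same per at $(a,b,c)$ as at $(u,u,\mathrm r(u))$, as required.

*Computation.* The contractum is valid by the preceding cases, and the redex has the same value by (E1) and (E2). The $\eta$-rules follow from (E2) and the $\Pi$ and $\Sigma$ rows. ∎

### Realizability

The program $\lambda x.\mathrm{At}(x)$ belongs to $N\to U_0$. Substitute it for $X$, and write $t\Vdash A$ for $t\in A^*$ when $A$ is an $L$-sentence.

By induction, the translation of a closed arithmetical term computes its usual value. If $a\Downarrow^n0$, then $a\sim_N\bar n$, so $A^*[a]$ and $A(\bar n)^*$ have the same per. For atomic $A$, put $w_A=\mathrm r(s^*)$ if $A$ is $s=s'$, and $w_A=\star$ if $A$ is $X(s)$. The table now gives the following.

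- **(R0)** Every realizer has a value, and $\Vdash$ respects $\approx$. If present, $\mathsf d$ realizes every sentence.
- **(R1)** If an atom $A$ is true in $(\mathbb N,Y)$, then $w_A\Vdash A$. An atom with a realizer whose value is not $\mathsf d$ is true in $(\mathbb N,Y)$.
- **(R2)** Pairs of realizers realize conjunctions. The projections of a realizer of a conjunction realize its conjuncts.
- **(R3)** If $b\Vdash A(\bar n)$, then $(\bar n,b)\Vdash\exists xA$. If $t\Vdash\exists xA$, then $\mathrm{fst}\,t\Downarrow^nw$ for some $n$ and $w\in\{0,\mathsf d\}$. If here $w=0$, then $\mathrm{snd}\,t\Vdash A(\bar n)$.
- **(R4)** If $t\Vdash A\to B$ and $a\Vdash A$, then $ta\Vdash B$. If $t\Vdash\forall xA$, then $t\bar n\Vdash A(\bar n)$.
- **(R5)** If $e\Vdash B$ and $b[a]\approx e$ for every $a\Vdash A$, then $\lambda x.b\Vdash A\to B$.
- **(R6)** Let $e_n\Vdash A(\bar n)$ for every $n$. Suppose $a\Downarrow^n0$ implies $b[a]\approx e_n$, and $a\Downarrow^n\mathsf d$ implies $b[a]\Downarrow\mathsf d$. Then $\lambda x.b\Vdash\forall xA$.

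## 5. Proof of Theorem A

Proposition 3 gives (1)⇒(2), (2)⇒(3) is trivial, and (3)⇒(4) is Palmgren's theorem.

Assume (4). We turn the proof term into a primitive recursive tree of intuitionistically valid inferences. We then prove in $\mathrm{ATR}_0$ that the tree is well-founded, and apply Lemma 4. Oracles for witnesses go back to [9, 4]. Defining a realizability model from a losing play is an idea from Krivine's realizability [11].

We may assume that $\theta$ uses only $\land,\to,\forall,\exists$. Indeed, provably in both $\mathsf H$ and ML, $\bot$ is equivalent to $0=1$ and $A\lor B$ is equivalent to $\exists x((x=0\to A)\land(x\neq0\to B))$.

Fix $K$ and a derivation in $\mathrm{ML}_K$ of a term of type $\theta^*$. Let $t_0$ be that term, with $\lambda x.\mathrm{At}(x)$ substituted for $X$. Let $\mathcal S$ be the set of closed numerical instances of subformulas of $\theta$.

### Oracle evaluation

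Use programs with $\mathsf d$, with a constant $c_A$ for each $A\in\mathcal S$, and with a unary operator $q_D$ for each implication or universal sentence $D\in\mathcal S$. The *questions* and their *permitted replies* are as follows.

| Question | Permitted reply | New hypotheses |
|---|---|---|
| $c_A$, with $A$ atomic | $w_A$ | none |
| $c_{A\land B}$ | $(c_A,c_B)$ | $A,B$ |
| $c_{\exists xA}$ | $(\bar n,c_{A(\bar n)})$, for any $n$ | $A(\bar n)$ |
| $c_D$, with $D$ an implication or universal | $\lambda x.q_D(x)$ | none |
| $(\forall xA,n)$, with $n\in\mathbb N$ | $c_{A(\bar n)}$ | $A(\bar n)$ |
| $(A\to B,a)$, with $a$ a program | $c_B$ | $B$ |

An *oracle* $O$ is any partial function from questions to programs. It determines a deterministic sequential evaluator, using (E1), (E2) and three further instructions.

- To evaluate $c_A$, evaluate $O(c_A)$.
- To evaluate $q_{A\to B}(a)$, evaluate $O(A\to B,a)$.
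- To evaluate $q_{\forall xA}(a)$, first evaluate $a$ through all its successors. If $a\Downarrow^n0$, evaluate $O(\forall xA,n)$. If $a\Downarrow^n\mathsf d$, return $\mathsf d$.

A run that asks a question outside the domain of $O$ has no result. The terminating runs define an evaluation in the sense of Section 4, and it is arithmetical in $O$.

### The tree

A *position* $(\Delta,o,t,C)$ consists of a finite set $\Delta\subseteq\mathcal S$ of hypotheses, a finite table $o$, and a *goal* $(t,C)$, where $t$ is a program and $C\in\mathcal S$. The table assigns to each question in its domain either a reply or the mark *challenged*. The initial position is $(\emptyset,\emptyset,t_0,\theta)$.

A position is *terminal* in any of these cases:

- $\Delta$ contains a false equation;
- $C$ is a true equation;
- $C$ is $X(s)$, and $\Delta$ contains some $X(s')$ where $s$ and $s'$ have the same value.

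A terminal position is its own only successor. A nonterminal position at depth $m$ has the following successors. Components that are not mentioned stay unchanged.

1. If $C$ is $A\land B$, the successors have goals $(\mathrm{fst}\,t,A)$ and $(\mathrm{snd}\,t,B)$.
2. If $C$ is $A\to B$, the successor adds $A$ to $\Delta$ and has goal $(t\,c_A,B)$.
3. If $C$ is $\forall xA$, the successors have goals $(t\bar n,A(\bar n))$ for $n\in\mathbb N$.
4. If $C$ is atomic or existential, run a *test* for $m$ steps, using the replies in $o$. In the atomic case the test evaluates $t$. In the existential case it evaluates $\mathrm{fst}\,t$ through all its successors.
   - **(a)** Suppose the test reaches a question outside the domain of $o$. For each permitted reply, there is a successor that records the reply and adds its new hypotheses. If the question is $(A\to B,a)$, there is one more successor, which marks the question as challenged and has goal $(a,A)$.
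   - **(b)** Suppose $C$ is $\exists xA$ and the test finds $\mathrm{fst}\,t\Downarrow^n0$. The successor has goal $(\mathrm{snd}\,t,A(\bar n))$.
   - **(c)** In every other case, the position is its own only successor.

Enumerate the successors by $\mathbb N$, with repetitions if necessary. This assigns a position $p(s)$ to each finite sequence $s$, primitive recursively. Let $\mathrm{Term}(s)$ say that $p(s)$ is terminal. It is preserved under extension.

Induction on $s$ proves the following invariant in HA.

> **(I)** The goal program and the recorded replies do not contain $\mathsf d$. They contain $c_A$ or $q_A$ only if $A\in\Delta$. The same holds for every program arising during a test.

**Lemma 7.** $\mathrm{ATR}_0\vdash\forall f\,\exists m\,\mathrm{Term}(\bar fm)$.

*Proof.* Suppose some infinite path has no terminal position. Let $\Delta_\infty$ be the union of its sets of hypotheses. Let $Y$ be the set of values of the terms $s$ with $X(s)\in\Delta_\infty$. Every atom in $\Delta_\infty$ is then true in $(\mathbb N,Y)$.

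Define an oracle $O$ as follows.

- It is undefined on the questions challenged along the path.
- On any other question $(A\to B,a)$, it returns $c_B$ if $B\in\Delta_\infty$, and $\mathsf d$ otherwise.
- On each remaining question, it returns the reply recorded along the path if there is one, and $\mathsf d$ otherwise.

Thus $O$ agrees with every recorded reply. Both $O$ and $Y$ exist by arithmetical comprehension. By Lemma 5, take a $K$-model for $Y$ and the evaluation determined by $O$. We prove two claims by simultaneous induction on the logical complexity of $D\in\mathcal S$.

> **(α)** If $D\in\Delta_\infty$, then $c_D\Vdash D$.
>
> **(β)** If $(t,D)$ occurs as a goal on the path, then $t\nVdash D$.

*Proof of (α).* If $O(c_D)=\mathsf d$, use (R0). Otherwise $O(c_D)$ is a recorded reply, and its new hypotheses are in $\Delta_\infty$. The atomic, conjunctive and existential cases follow from (R1)–(R3) and the induction hypothesis.

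Let $D$ be $\forall xA$. Each $e_n=O(D,n)$ is either $\mathsf d$, or $c_{A(\bar n)}$ with $A(\bar n)\in\Delta_\infty$. So $e_n\Vdash A(\bar n)$, and (R6) applies.

Let $D$ be $A\to B$. Put $e=c_B$ if $B\in\Delta_\infty$, and $e=\mathsf d$ otherwise. Then $e\Vdash B$. Let $a\Vdash A$. If $(D,a)$ were challenged, then $(a,A)$ would be a goal on the path, contrary to (β) for $A$. Hence $O(D,a)=e$ and $q_D(a)\approx e$. Since $e$ does not depend on $a$, (R5) applies.

*Proof of (β).* Suppose $t\Vdash D$. If $D$ is a conjunction, an implication or a universal sentence, then the next goal on the path is realized. This follows from (R2) or (R4), together with (α) for the antecedent in the case of an implication. It contradicts the induction hypothesis.

Let $D$ be atomic or existential. By (R0) or (R3), the test terminates when run with $O$ and no time bound. This run asks finitely many questions, and none of them is ever challenged on the path.

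As long as the goal stays unchanged, the tests along the path are initial parts of this run. So the path takes no challenge move during that time. Each move 4(a) answers one more of the finitely many questions, and the time bound increases at every step. Hence some test on the path completes the run. By (I), it does not end in $\mathsf d$.

If $D$ is $\exists xA$, move 4(b) now gives a goal $(\mathrm{snd}\,t,A(\bar n))$. It is realized by (R3), contrary to the induction hypothesis.

If $D$ is atomic, it is true in $(\mathbb N,Y)$ by (R1), and the goal never changes again. If $D$ is an equation, the position is terminal. If $D$ is $X(s)$, then by the definition of $Y$ a matching hypothesis eventually enters $\Delta$, and that position is terminal. Both cases contradict the choice of the path.

This proves the claims. By (β), $t_0\nVdash\theta$. By Lemma 6, $t_0\Vdash\theta$. This is a contradiction. ∎

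### Conclusion

Since $\theta$ has finitely many subformulas, there is an $L$-formula defining truth for $\mathcal S$ whose Tarski clauses are provable in $\mathsf H$. For $p(s)=(\Delta,o,t,C)$, let $Q(s)$ say that if all members of $\Delta$ are true, then $C$ is true.

Work in $\mathsf H$. Terminal positions satisfy $Q$. Suppose that all successors of a nonterminal position satisfy $Q$, and that all members of its $\Delta$ are true. We show that $C$ is true.

Moves 1, 2, 3 and 4(b) are the introduction rules for $\land,\to,\forall,\exists$. Move 4(c) is a repetition. In move 4(a), the sentence named in the question belongs to $\Delta$ by (I), so it is true. There are three cases.

- For the question $c_{\exists xA}$, take $n$ with $A(\bar n)$ true, and use the corresponding successor.
- For a question $(A\to B,a)$, the challenge successor shows that $A$ is true. Hence $B$ is true, and the reply successor shows that $C$ is true.
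- For any other question, the new hypotheses follow from $\Delta$, so the successor shows that $C$ is true.

By Lemmas 7 and 4, $\mathsf H\vdash Q(\langle\rangle)$. That is, $\mathsf H\vdash\theta$. This proves Theorem A. ∎

## 6. Proof of Theorem B

Proposition 3 gives (1)⇒(2), (2)⇒(3) is trivial, and (4)⇒(1) is (F2). We prove (3)⇒(4).

Let $\mathrm{ML}^+$ be ML in the context
$$X:N\to U_0,\qquad \mathrm{dec}:\Pi n{:}N.\,(Xn+\neg Xn),$$
$$\mathrm{lpo}:\Pi f{:}N\to N.\ \bigl(\Sigma n{:}N.\,\mathrm{Id}(N,fn,0)\bigr)+\bigl(\Pi n{:}N.\,\neg\mathrm{Id}(N,fn,0)\bigr).$$

We cannot make all of $U_0$ decidable, because it is closed under quantification over $N\to N$. We instead interpret level 0 by a smaller class of propositions.

**Lemma 8.** *If $\mathrm{IRTT}+\mathrm{RDC}+\mathrm{EM}_0$ proves an $L$-sentence $\theta$, then $\theta^*$ is inhabited in $\mathrm{ML}^+$.*

*Proof.* Palmgren interprets $P_k(\tau)$ as the setoid of extensional maps $\tau^*\to\Omega_k$, where $\Omega_k=(U_k,\leftrightarrow)$. Keep this for $k>0$. Replace $\Omega_0$ by
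$$\Omega_0'=\Sigma P{:}U_0.\,(P+\neg P),$$
with logical equivalence of first components as equality. Membership uses the first component. As for $\Omega_0$, the carrier lies in $U_1$ and the equality takes values in $U_0$. So the level calculations of [16, Lemmas 3.1 and 3.2] are unchanged.

Simultaneously with the interpretation, we assign a decision term to each formula of level 0.

- Equations at types of level 0 are decidable.
- A membership atom for $P_0(\tau)$ is decided by the second component in $\Omega_0'$.
- Decidability is preserved by the connectives.
- Types of level 0 are finite products of $\mathbf 1$ and $\mathbf N$. So quantification over them preserves decidability, by applying $\mathrm{lpo}$ to characteristic functions.

This interprets comprehension at level 0 and validates $\mathrm{EM}_0$. Extensionality holds because equality in $\Omega_0'$ ignores the decision term.

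Palmgren's verification of the remaining axioms applies to the underlying predicates. There is one new obligation: when FR or RDC asserts the existence of a relation of level 0, that relation must be decidable.

For FR, this happens when $m=n=\|\tau'\|=0$. Then $\tau'$ is a product of copies of $\mathbf 1$, $\mathbf N$, and types $P_0(\tau'')$ with $|\tau''|=0$. So its equality is decidable, using $\mathrm{lpo}$. The domain of the map is also decidable, since $m=0$. To decide whether $(a,b)$ is in the graph, first decide whether $a$ is in the domain. If it is not, the answer is no. If it is, obtain its image $b'$ by totality and decide whether $b=b'$. Palmgren's reduced relation is coextensive with this graph, so it too is decidable.

For RDC, the obligation arises when $|\tau|=0$. The relation constructed in [16] has the form $g(i)=_\tau a$ for a sequence $g$, and is decidable.

Finally, $X$ and $\mathrm{dec}$ define an element of the new interpretation of $P_0(\mathbf N)$. With this element, $L$-formulas have their usual translations. ∎

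Now assume (3). Work in $\mathrm{ATR}_0$ and fix a set $Y$. We show that $\theta$ is true in $(\mathbb N,Y)$. As in [12, 18], we use computation relative to the number quantifier.

Use programs without $\mathsf d$, and with two new unary operators $\mathsf D$ and $\mathsf L$. Add the following rules to (E1) and (E2).

- If $a\Downarrow^n0$, then $\mathsf D(a)\Downarrow\mathrm{inl}(\star)$ when $n\in Y$, and $\mathsf D(a)\Downarrow\mathrm{inr}(\lambda y.y)$ when $n\notin Y$.
- If $f\bar k\Downarrow0$, and $f\bar n$ has a successor value for every $n<k$, then $\mathsf L(f)\Downarrow\mathrm{inl}((\bar k,\mathrm r(0)))$.
- If $f\bar n$ has a successor value for every $n$, then $\mathsf L(f)\Downarrow\mathrm{inr}(\lambda x.\lambda y.y)$.

All the premises are arithmetical and positive in $\Downarrow$. By (F1), there is a relation $\Rightarrow$ such that $t\Rightarrow v$ holds exactly when it is the conclusion of a rule instance whose premises hold for $\Rightarrow$. This relation need not be single-valued. Define $t\Downarrow v$ to mean that $v$ is the *unique* value with $t\Rightarrow v$.

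The relation $\Downarrow$ is closed under the rules. To see this, take an instance whose premises hold for $\Downarrow$ and whose conclusion is $(t,v)$. Then $t\Rightarrow v$. If also $t\Rightarrow v'$, this is the conclusion of an instance whose premises hold for $\Rightarrow$. Compare the two instances in order of evaluation, which for $\mathsf L$ means increasing $n$. At each step, the program to be evaluated is determined by $t$ and the preceding values. By the premises of the first instance, it has exactly one $\Rightarrow$-value. So the instances agree and $v'=v$. Thus $\Downarrow$ is an evaluation.

For each subformula $\forall xA$ of $\theta$, the universal closure of
$$\forall xA\lor\exists x\neg A\tag{2}$$
follows from $\mathrm{EM}_0$. So its translation is inhabited in $\mathrm{ML}^+$, by Lemma 8. Choose $K$ large enough for these finitely many derivations and for the derivation of $\theta^*$. This choice is independent of $Y$. Take a $K$-model for $\Downarrow$ and $Y$.

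The programs $\lambda x.\mathsf D(x)$ and $\lambda f.\mathsf L(f)$ belong to the types of $\mathrm{dec}$ and $\mathrm{lpo}$. Indeed, related elements of $N$ compute the same number, and related elements of $N\to N$ compute the same total function. By classical logic, one of the rules applies, with the same result on related inputs. That result has the required type, since $\lambda y.y$ belongs to $\neg B$ whenever the per of $B$ is empty. By Lemma 6, $\theta$ and all numerical instances of (2) are realized.

Finally, a numerical instance of a subformula of $\theta$ is realized if and only if it is true in $(\mathbb N,Y)$. We prove this by induction on subformulas.

- Atoms, $\bot$, $\land$, $\lor$ and $\exists$ are immediate from the table, since $\mathsf d$ is absent.
- Realized implications and realized universal sentences are true, by (R4) and the induction hypothesis.
- A true implication is realized by a constant function if its conclusion is true. Otherwise its premise has no realizer, and any abstraction realizes it.
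- If $\forall xA$ is true, then every $A(\bar n)$ is realized, so $\exists x\neg A$ is not. The realizer of (2) therefore supplies a realizer of $\forall xA$.

Hence $\theta$ is true in $(\mathbb N,Y)$. This proves Theorem B. ∎

## 7. Proof of Corollary C

**(a)** By Proposition 3 and Theorem B, the $L$-theorems of such a theory include $\mathsf H$ and are provable in $\mathrm{ATR}_0$. So its ordinal is $\Gamma_0$. The induction and transfinite induction schemes are preserved by the Gödel–Gentzen and Friedman translations. Hence $\mathsf H^c$ is conservative over $\mathsf H$ for $\Pi^0_2$ sentences of arithmetic, and (F2) finishes the proof.

**(b)** Apply Lemmas 5 and 6 to ordinary evaluation without $\mathsf d$. The per of $N_0$ is empty, so $\mathrm{ATR}_0\vdash\mathrm{Con}(\mathrm{ML}_K)$. By (a), IRTT proves this sentence. By Gödel's second incompleteness theorem, $\mathrm{ML}_K$ does not.

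**(c)** For $T:P_0(\mathbf N)$, let $\mathrm{Path}(T)$ say that some $F:P_0(\mathbf N\times\mathbf N)$ is the graph of a total function whose finite initial segments all belong to $T$. This formula has level 1. Add to $\mathrm{IRTT}+\mathrm{EM}_0$ the axiom
$$\forall T\,(\mathrm{Path}(T)\lor\neg\mathrm{Path}(T)).\tag{3}$$
For any sequence of trees $(T_n)$ coded in $P_0(\mathbf N)$, Lemma 1 now puts $\{n\mid\mathrm{Path}(T_n)\}$ in $P_0(\mathbf N)$. Over $\mathrm{ACA}_0$, the existence of these sets is equivalent to $\Pi^1_1$-comprehension [20, Lemma VI.1.1].

Read the set variables of second-order arithmetic as ranging over $P_0(\mathbf N)$. Arithmetical formulas are equivalent to their negative translations by $\mathrm{EM}_0$, and so is $\mathrm{Path}$ by (3). The theory therefore proves the negative translations of the axioms of $\mathrm{ACA}_0$ and of this set existence principle. Hence it proves the negative translation of $\Pi^1_1\text{-}\mathrm{CA}_0$. In particular, it proves $\mathrm{Con}(\mathrm{ATR}_0)$.

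**(d)** Consider the sentence
$$\forall T{:}P_0(\mathbf N)\ \exists u{:}P_0(\mathbf 1)\ (\star\in u\leftrightarrow\mathrm{Path}(T)).\tag{4}$$
In Palmgren's interpretation, unique choice makes $\mathrm{Path}(T)^*$ equivalent to $\Sigma f{:}N\to N.\,\Pi m{:}N.\,T(\bar fm)$, which lies in $U_0$. So the translation of (4) is inhabited in ML.

On the other hand, (4) and $\mathrm{EM}_0$ imply (3). If $\mathrm{IRTT}+\mathrm{RDC}$ proved (4), then (c) and Theorem B would give $\mathrm{ATR}_0\vdash\mathrm{Con}(\mathrm{ATR}_0)$. This contradicts Gödel's second incompleteness theorem. ∎
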